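\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NS}{{\rm NS}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Coh}{{\rm Coh}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Short divisor classes and curves of low degree on smooth surfaces in $\P^3$}
\author{Claude}
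\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a divisor class on a smooth complex surface of degree $d\geq4$ in $\P^3$, and let $-\Delta$ be the square of its primitive part. We prove that, modulo the hyperplane class, $D$ is a difference of two curves of total degree at most $8\Delta/d$. If $\Delta=ds(d-s)/4$ with $s<d/2$, the total degree can be taken to be at most $sd/2$, and this is sharp for every even $d$ and every integer $s$. We deduce bounds for the degrees of curves generating the N\'eron--Severi group, and we determine the discriminants of all primitive rank two lattices of divisor classes containing the hyperplane class on smooth quintic surfaces.
\end{abstract}
\maketitle

\section{Introduction}

All varieties are defined over $\C$. Let $X\subset\P^3$ be a smooth surface of degree $d\geq4$ with hyperplane class $h$. It is a classical problem to recover the curves on $X$ from the N\'eron--Severi lattice $\NS(X)$, and in particular to find curves generating it. For quartic surfaces, Riemann--Roch settles the first question. For $d\geq5$ it only produces curves of degree about $d^2/2$ or more, and generators have been found surface by surface (see e.g. \cite{SSvL10}, \cite{RS14}, \cite{Deg15}, \cite{YZ26}).

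The known results valid for all $X$ concern the shortest vectors. Feyzbakhsh--Thomas (for $d\ge10$) and Voisin (for $d\geq4$) proved that a nonzero class $D$ with $D\cdot h=0$ has $D^2\leq-2(d-2)$; see \cite{FT21} and its appendix. Yu--Zhu \cite[Proposition 2.3]{YZ26} showed that for $d\geq5$ equality holds only for differences of skew lines (for quintics see also \cite{Ram02}). They used this to find generators on their quintic surface of Picard number $43$. Our first main result extends these statements to all divisor classes.

For $D\in\NS(X)$, define its {\it norm} and its {\it length} by
$$\Delta(D):=\frac{(D\cdot h)^2}{d}-D^2,\qquad
\ell(D):=\min\{\deg C_1+\deg C_2\mid D\equiv C_1-C_2 \bmod \Z h\},$$
where $C_1,C_2$ run over effective divisors on $X$, possibly zero. By the Hodge index theorem, $\Delta$ is a positive definite quadratic form on $\NS(X)/\Z h$. The norm is a topological invariant, while the length depends on which curves lie on $X$.

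\begin{theorem}\label{thm:main}
Let $X\subset\P^3$ be a smooth surface of degree $d\geq4$ and let $D\in\NS(X)$.
\begin{enumerate}
\item We have $\ell(D)\leq 8\Delta(D)/d$.
\item Suppose that $\Delta(D)<d^3/16$, and write $\Delta(D)=ds(d-s)/4$ with a real number $0\leq s<d/2$. Then $\ell(D)\leq sd/2$.
\item For every even $d$ and every integer $1\leq s<d/2$, equality holds in {\rm (2)} for some $X$ and $D$.
\end{enumerate}
\end{theorem}

The extremal classes in (3) are those of complete intersections of type $(s,d/2)$, so (2) may be viewed as an analogue of Halphen's genus bound for classes which are not assumed to be effective. Otwinowska \cite{Otw03} obtained curves of bounded degree, for $d\gg0$, from the different hypothesis that a Noether--Lefschetz component has codimension $O(d)$. Theorem \ref{thm:main} holds in every degree, and (2) reaches curves of degree up to $d^2/4$.

The starting point of the proof is the idea of \cite{FT21}: view $\cO_X(D)$ as a torsion sheaf on $\P^3$ and use Macr\`i's inequality \cite{Mac14} to find a wall in tilt stability, along which it is destabilized by a twisted ideal sheaf (see also \cite{SS18} for sheaves of rank two). We read off the curves $C_1,C_2$ from this ideal sheaf. Macr\`i's inequality alone does not give the bound in (2), so we first strengthen it for objects of arbitrary rank (Proposition \ref{prop:ch3}).

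Theorem \ref{thm:main} bounds the degrees of the curves needed to pass from rational to integral generators.

\begin{theorem}\label{thm:gen}
Let $X\subset\P^3$ be a smooth surface of degree $d\geq4$. Suppose that $h$ and classes $D_1,\dots,D_r$ span $\NS(X)\otimes\Q$. Then $\NS(X)$ is generated by $h,D_1,\dots,D_r$ and the irreducible curves of degree at most $\frac2d\sum_i\Delta(D_i)$.

In particular, if the lines span $\NS(X)\otimes\Q$, then $\NS(X)$ is generated by $h$ and curves of degree less than $2\rho(X)$. If moreover $\rho(X)\leq d^2/4$, degree less than $\rho(X)$ suffices.
\end{theorem}

We also extend the saturation criterion of \cite{YZ26} from lines to curves of any degree (Proposition \ref{prop:criterion}). Further consequences are that lines and plane curves are recognized by their numerical invariants (Corollary \ref{cor:plane}), and that the Feyzbakhsh--Thomas--Voisin gap is the first of about $\sqrt{d/2}$ gaps in the possible values of $D^2$ (Corollary \ref{cor:gaps}). For quintic surfaces we find all the gaps.

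\begin{theorem}\label{thm:quintic}
A positive integer $n$ is the discriminant of a primitive rank two sublattice of $\NS(X)$ containing $h$, for some smooth quintic surface $X$, if and only if
$$n\equiv0,4,6 \pmod{10}\qquad\text{and}\qquad n\notin\{4,6,10,14,20,26\}.$$
\end{theorem}

Here the discriminant is the absolute value of the determinant. Our results do not determine the maximal number of lines or the maximal Picard number in any degree. In particular, we do not decide whether a smooth quintic surface can have Picard number $45$.

\section{An inequality for tilt-semistable objects}

In this section, we recall tilt stability on $\P^3$ and prove the bound for the third Chern character on which Theorem \ref{thm:main}(2) rests. We refer to \cite{BMT14} and \cite{BMS16} for details.

We regard the Chern characters $\ch_i(E)$ of $E\in D^b(\P^3)$ as rational numbers. For $\beta\in\R$, put
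$$\ch_1^\beta=\ch_1-\beta\ch_0,\quad
\ch_2^\beta=\ch_2-\beta\ch_1+\tfrac{\beta^2}2\ch_0,\quad
\ch_3^\beta=\ch_3-\beta\ch_2+\tfrac{\beta^2}2\ch_1-\tfrac{\beta^3}6\ch_0.$$
The number
$$q(E):=\ch_1^\beta(E)^2-2\,\ch_0(E)\,\ch_2^\beta(E)$$
is an integer independent of $\beta$. Let $\mathcal T^\beta$ be the category of coherent sheaves all of whose nonzero torsion-free quotients have slope greater than $\beta$. Let $\mathcal F^\beta$ be the category of torsion-free sheaves all of whose nonzero subsheaves have slope at most $\beta$. The complexes $E$ with $\cH^{-1}(E)\in\mathcal F^\beta$, $\cH^0(E)\in\mathcal T^\beta$ and no other cohomology form an abelian category $\Coh^\beta$, on which $\ch_1^\beta\geq0$. For $\alpha>0$, set
$$\nu_{\alpha,\beta}(E):=\frac{\ch_2^\beta(E)-\frac{\alpha^2}{2}\ch_0(E)}{\ch_1^\beta(E)},$$
with value $+\infty$ if the denominator vanishes. An object $E$ is {\it semistable at $(\alpha,\beta)$} if $E\in\Coh^\beta$ and $\nu_{\alpha,\beta}(A)\leq\nu_{\alpha,\beta}(E/A)$ for all nonzero proper subobjects $A$. We use the following known facts.

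\begin{theorem}[Bayer--Macr\`i--Toda, Macr\`i, Bayer--Macr\`i--Stellari]\label{thm:tilt}
\leavevmode
\begin{enumerate}
\item[(a)] Harder--Narasimhan filtrations exist for $\nu_{\alpha,\beta}$, and every semistable object $E$ has $q(E)\geq0$.
\item[(b)] If $E$ is semistable at $(\alpha,\beta)$ and $\nu_{\alpha,\beta}(E)=0$, then $\ch_3^\beta(E)\leq\frac{\alpha^2}{6}\ch_1^\beta(E)$.
\item[(c)] Consider a path in the $(\alpha,\beta)$ half-plane along which $\ch_1^\beta(E)>0$. Suppose that $E$ is semistable at its initial point but not at its end point. Then at some point of the path there is an exact sequence $0\to A\to E\to B\to0$ in $\Coh^\beta$ of semistable objects of equal slope, such that the vectors $(\ch_0,\ch_1,\ch_2)$ of $A$ and $E$ are not proportional.
\end{enumerate}
\end{theorem}

For (a) see \cite{BMT14} and \cite[Theorem 3.5]{BMS16}. Part (b) is the main theorem of \cite{Mac14}, in the form given by \cite[Theorem 4.2]{BMS16}. Part (c) is the wall-and-chamber structure of \cite[Appendix B]{BMS16}.

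If $\nu_{\alpha,\beta}(E)=0$, then $\ch_1^\beta(E)>0$ and
\begin{equation}\label{eq:q}
q(E)=\ch_1^\beta(E)^2-\alpha^2\ch_0(E)^2.
\end{equation}
If $E$ is also semistable, (a) therefore gives
\begin{equation}\label{eq:bog}
\ch_1^\beta(E)\geq\alpha\,|\ch_0(E)|.
\end{equation}

The next inequality is stronger than (b) when $0<\ch_1^\beta-\alpha|\ch_0|<2\alpha$. The case of rank zero is due to Macr\`i--Schmidt \cite{MS20}, and we follow their method of induction on $q$.

\begin{proposition}\label{prop:ch3}
Let $E$ be semistable at $(\alpha_0,\beta_0)$ with $\nu_{\alpha_0,\beta_0}(E)=0$, and put $n=|\ch_0(E)|$. Then
$$\ch_3^{\beta_0}(E)\leq\frac{n\alpha_0^3}{6}+\frac{\bigl(\ch_1^{\beta_0}(E)-n\alpha_0\bigr)^3}{24}.$$
\end{proposition}

\begin{proof}
We argue by induction on $q=q(E)$. If $q=0$, then $\ch_1^{\beta_0}(E)=n\alpha_0$ by \eqref{eq:q}, and the claim is Theorem \ref{thm:tilt}(b). Assume that $q>0$.

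For $0<\alpha\leq\alpha_0$, put
$$c(\alpha)=\sqrt{q+n^2\alpha^2},\qquad x(\alpha)=c(\alpha)-n\alpha>0.$$
If $n\neq0$, define $\beta(\alpha)$ by $\ch_1^{\beta(\alpha)}(E)=c(\alpha)$. If $n=0$, put $\beta(\alpha)=\beta_0$. In both cases $\beta(\alpha_0)=\beta_0$, and along the path $(\alpha,\beta(\alpha))$ we have $\ch_1^\beta(E)=c$ and $\nu_{\alpha,\beta}(E)=0$. We have to prove $g(\alpha_0)\geq0$, where
$$g(\alpha):=\frac{n\alpha^3}{6}+\frac{x(\alpha)^3}{24}-\ch_3^{\beta(\alpha)}(E).$$
Since $\partial\ch_3^\beta/\partial\beta=-\ch_2^\beta$, the derivative of $\ch_3^{\beta(\alpha)}(E)$ is $\alpha^2c'/2=\alpha^2(x'+n)/2$. Hence
\begin{equation}\label{eq:der}
g'=\frac{x'}{8}\,(x^2-4\alpha^2),\qquad x'=-\frac{nx}{c}\leq0.
\end{equation}
If $E$ is semistable at a point of the path where $x\geq2\alpha$, then $g\geq0$ at that point. Indeed, Theorem \ref{thm:tilt}(b) gives
$$\ch_3^\beta(E)\leq\frac{n\alpha^3}6+\frac{\alpha^2x}{6}\leq\frac{n\alpha^3}6+\frac{x^3}{24}.$$
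So we may assume that $x(\alpha_0)<2\alpha_0$. The function $x-2\alpha$ is strictly decreasing and is positive near $0$, so it has a unique zero $\alpha_1\in(0,\alpha_0)$. By \eqref{eq:der}, $g$ is nondecreasing on $[\alpha_1,\alpha_0]$. It thus suffices to find one point of this interval at which $g\geq0$.

If $E$ is semistable at $(\alpha_1,\beta(\alpha_1))$, then $\alpha_1$ is such a point. Otherwise Theorem \ref{thm:tilt}(c) gives $\alpha\in(\alpha_1,\alpha_0]$ and an exact sequence $0\to A\to E\to B\to0$ of objects which are semistable of slope $0$ at $(\alpha,\beta)$, where $\beta=\beta(\alpha)$. Put $n_A=|\ch_0(A)|$, $c_A=\ch_1^\beta(A)>0$ and $x_A=c_A-n_A\alpha$, and similarly for $B$. By \eqref{eq:bog}, $x_A,x_B\geq0$. Therefore
$$(n_A+n_B)\alpha\leq c_A+c_B=c<(n+2)\alpha.$$
Since $n_A+n_B-n$ is a nonnegative even integer, it follows that $n_A+n_B=n$ and $x_A+x_B=x$. Moreover,
$$q-q(A)-q(B)=2(c_Ac_B-\alpha^2n_An_B)>0,$$
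because $c_A,c_B>0$ and $x_A+x_B>0$. So the induction hypothesis applies to $A$ and $B$, and
$$\ch_3^\beta(E)\leq\frac{(n_A+n_B)\alpha^3}{6}+\frac{x_A^3+x_B^3}{24}\leq\frac{n\alpha^3}{6}+\frac{x^3}{24}.$$
Thus $g(\alpha)\geq0$.
\end{proof}

\section{The length of a divisor class}

In this section, we prove Theorem \ref{thm:main}, together with a more precise form (Theorem \ref{thm:phi}). Throughout, $X\subset\P^3$ is a smooth surface of degree $d\geq4$. We identify $\NS(X)$ with ${\rm Pic}(X)$, and we use the same letter for a divisor and its class.

\subsection{Classes of norm less than $d^3/16$}

Fix $D\in\NS(X)$, and put $\delta=D\cdot h$ and $\Delta=\Delta(D)$. Let $E$ be the sheaf $\cO_X(D)$, regarded as a sheaf on $\P^3$. By Grothendieck--Riemann--Roch,
$$\ch(E)=\Bigl(0,\ d,\ \delta-\frac{d^2}2,\ \frac{d^3}6-\frac{d\delta}2+\frac{D^2}2\Bigr).$$
In this subsection we fix $\beta=\delta/d-d/2$. Then
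\begin{equation}\label{eq:chE}
\ch_1^\beta(E)=d,\qquad\ch_2^\beta(E)=0,\qquad\ch_3^\beta(E)=\frac{d^3}{24}-\frac\Delta2.
\end{equation}
In particular, $E\in\Coh^\beta$ has slope $\nu_{\alpha,\beta}(E)=0$ for every $\alpha$.

Let $A$ be a subobject of $E$ in $\Coh^\beta$. The long exact cohomology sequence shows that $A$ is a sheaf in $\mathcal T^\beta$ and that the kernel of the map of sheaves $A\to E$ is $\cH^{-1}(E/A)$, which is torsion-free. Hence
\begin{equation}\label{eq:tors}
\text{the torsion subsheaf of $A$ injects into $E$.}
\end{equation}
Note also that a nonzero subsheaf of $E$ has $\ch_1=d$ and $\ch_2\leq\ch_2(E)$, since $X$ is integral.

\begin{lemma}\label{lem:large}
The sheaf $E$ is semistable at $(\alpha,\beta)$ for $\alpha\geq d$.
\end{lemma}

\begin{proof}
Otherwise its first Harder--Narasimhan factor $A$ is semistable with $\nu_{\alpha,\beta}(A)>0$. If $A$ has rank $0$, it is a subsheaf of $E$ by \eqref{eq:tors}, so $\nu_{\alpha,\beta}(A)\leq0$. Hence $A$ has rank $n\geq1$. Then $0<\ch_1^\beta(A)\leq d$ and $\ch_2^\beta(A)>n\alpha^2/2$. This gives $q(A)<d^2-n^2\alpha^2\leq0$, contrary to Theorem \ref{thm:tilt}(a).
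\end{proof}

\begin{proposition}\label{prop:wall}
If $\Delta<d^3/16$, there is a real number $0\leq t<d/2$ such that
$$\ell(D)\leq\frac{td}2\qquad\text{and}\qquad\Delta\geq\frac{dt(d-t)}4.$$
\end{proposition}

\begin{proof}
By \eqref{eq:chE} and Theorem \ref{thm:tilt}(b), $E$ is not semistable at $(\alpha,\beta)$ if $\alpha^2<d^2/4-3\Delta/d$. The right-hand side is greater than $d^2/16$. By Lemma \ref{lem:large} and Theorem \ref{thm:tilt}(c), there are $r>d/4$ and an exact sequence
$$0\to A\to E\to B\to0$$
of objects which are semistable of slope $0$ at $(r,\beta)$, where the sheaf $A$ has rank $n\neq0$. Indeed, for $n=0$ the vector $(\ch_0,\ch_1^\beta,\ch_2^\beta)$ of $A$ would be proportional to $(0,d,0)$. Adding the inequalities \eqref{eq:bog} for $A$ and $B$ gives $2nr\leq d$. Hence $n=1$, and we can write
$$\ch_1^\beta(A)=r+x,\qquad\ch_1^\beta(B)=r+y,\qquad x,y\geq0.$$
Put $t=x+y=d-2r$. Then $0\leq t<d/2$.

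We first bound $\Delta$. Proposition \ref{prop:ch3}, applied to $A$ and $B$, gives
$$\frac{d^3}{24}-\frac\Delta2\leq\frac{r^3}3+\frac{x^3+y^3}{24}\leq\frac{(d-t)^3+t^3}{24}=\frac{d^3}{24}-\frac{dt(d-t)}8.$$
Thus $\Delta\geq dt(d-t)/4$.

Next we construct the curves. Let $T$ be the torsion subsheaf of $A$. If $T\neq0$, then $\ch_1^\beta(T)=d$ by \eqref{eq:tors}. Since $A/T$ has slope greater than $\beta$, this would give $\ch_1^\beta(A)>d$. So $A$ is torsion-free of rank one, that is, $A=\cI_Z(k)$ for an integer $k$ and a subscheme $Z\subset\P^3$ of dimension at most $1$. Let $z$ be the degree of the one-dimensional part of $Z$. We have $k-\beta=r+x$, and $\nu_{r,\beta}(A)=0$ means that
$$z=\frac{(r+x)^2-r^2}2=rx+\frac{x^2}2.$$
The nonzero map $\cI_Z(k)\to\cO_X(D)$ factors through the quotient of $\cI_Z(k)\otimes\cO_X$ by its $\cO_X$-torsion, which is $(\cI_Z\cO_X)(k)$. Outside a finite set, the ideal $\cI_Z\cO_X$ equals $\cO_X(-C_2)$ for an effective divisor $C_2$ on $X$. As $C_2$ is a subscheme of $Z$, we have $\deg C_2\leq z$. The map extends to a nonzero map of line bundles $\cO_X(kh-C_2)\to\cO_X(D)$. If $C_1$ is its divisor of zeros, then
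$$D=kh+C_1-C_2.$$
Taking degrees and using $k=\delta/d-d/2+r+x$ and $d=2r+x+y$, we find
$$\deg C_1-\deg C_2=\delta-kd=\frac{d(y-x)}2=\Bigl(ry+\frac{y^2}2\Bigr)-\Bigl(rx+\frac{x^2}2\Bigr).$$
Hence $\deg C_1\leq ry+y^2/2$, and
\[\ell(D)\leq rt+\frac{x^2+y^2}2\leq rt+\frac{t^2}2=\frac{td}2.\qedhere\]
\end{proof}

\subsection{Classes of arbitrary norm}

Define a function $\varphi_d$ on $[0,\infty)$ by
$$\varphi_d(m):=\begin{cases}
(d-1)\,m(d-m)/d,&0\leq m\leq d/2,\\[2pt]
m(d^2-2m)/(2d),&d/2\leq m\leq d^2/4,\\[2pt]
d^3/16,&d^2/4\leq m\leq d(d-2)/2,\\[2pt]
d(d^2-4)/12+\bigl(m-d(d-2)/2\bigr)^2/d,&m>d(d-2)/2.
\end{cases}$$
For $d\geq4$ it is nondecreasing, and it is strictly increasing on $[0,d^2/4]$. It satisfies
\begin{equation}\label{eq:linear}
\varphi_d(m)\geq dm/4\quad\text{for }m\leq d^2/4,\qquad\varphi_d(m)\geq dm/8\quad\text{for all }m.
\end{equation}
This is immediate in the first three ranges. In the last one, put $u=m-d(d-2)/2$. Since $u^2/d-du/8\geq-d^3/256$, we get $\varphi_d(m)-dm/8\geq13d^3/768+d^2/8-d/3>0$.

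A locally Cohen--Macaulay curve of degree $e$ in $\P^3$ has arithmetic genus at most $(e-1)(e-2)/2$, with equality if and only if it is a plane curve \cite[Theorem 3.1]{Har94}. By adjunction, an effective divisor $C$ of degree $e$ on $X$ therefore satisfies
\begin{equation}\label{eq:plane}
C^2\leq e(e+1-d),
\end{equation}
with equality if and only if $C$ lies in a plane.

\begin{theorem}\label{thm:phi}
Every $D\in\NS(X)$ satisfies $\Delta(D)\geq\varphi_d(\ell(D))$.
\end{theorem}

\begin{proof}
Write $\ell=\ell(D)$ and $\Delta=\Delta(D)$.

Suppose first that $\ell\leq d/2$. Choose $D\equiv C_1-C_2$ with degrees $e_1+e_2=\ell$. By minimality, $C_1$ and $C_2$ have no common component, so $C_1\cdot C_2\geq0$. By \eqref{eq:plane},
$$\Delta\geq\frac{(e_1-e_2)^2}d+(d-1)\ell-e_1^2-e_2^2=\varphi_d(\ell)+\frac{2(d-2)e_1e_2}d\geq\varphi_d(\ell).$$

Suppose next that $d/2\leq\ell\leq d(d-2)/2$. Then $\varphi_d(\ell)\leq d^3/16$, so we may assume that $\Delta<d^3/16$. With $t$ as in Proposition \ref{prop:wall}, we have $d/2\leq\ell\leq td/2<d^2/4$, and
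$$\varphi_d(\ell)\leq\varphi_d(td/2)=dt(d-t)/4\leq\Delta.$$

Finally, suppose that $\ell>d(d-2)/2$. Put $e_0=d(d-4)/2$, and define $u\geq0$ by $u^2=\max\{0,\,d\Delta-d^2(d^2-4)/12\}$. Choose $D'\in D+\Z h$ whose degree $e$ satisfies $e_0+u<e\leq e_0+u+d$. By Riemann--Roch,
$$\chi(\cO_X(D'))=\frac{(e-e_0)^2}{2d}+\frac{d(d^2-4)}{24}-\frac\Delta2>0.$$
Hence $D'$ or $(d-4)h-D'$ is effective. Both have degree at most $e$, so $\ell\leq d(d-2)/2+u$. In particular $u>0$, and $\Delta=d(d^2-4)/12+u^2/d\geq\varphi_d(\ell)$.
\end{proof}

\begin{lemma}\label{lem:ci}
Let $1\leq a\leq b\leq d/2$ be integers, let $C\subset\P^3$ be a general complete intersection of type $(a,b)$, and let $X$ be a very general surface of degree $d$ containing $C$. Then $X$ is smooth, and
$$\Delta(C)=\frac{ab(d-a)(d-b)}d,\qquad\ell(C)=ab.$$
\end{lemma}

\begin{proof}
Write $C=V(F,G)$ and $X=V(FF'+GG')$, where $\deg F=a$ and $\deg G=b$. The curve $C$ is smooth and irreducible, and its ideal is generated in degrees less than $d$. By the Noether--Lefschetz theorem of Lopez \cite[Corollary II.3.8]{Lop91}, it follows that $X$ is smooth and $\NS(X)=\Z h\oplus\Z C$. Adjunction gives $C^2=ab(a+b-d)$, and hence the formula for $\Delta(C)$.

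Clearly $\ell(C)\leq ab$. For the opposite inequality, it suffices to show that an irreducible curve $\Gamma$ of class $jC+kh$ with $j\neq0$ has degree at least $ab$. The residual curve $C'=V(F,G')$ is irreducible, of class $ah-C$ and degree $a(d-b)\geq ab$. So we may assume that $\Gamma\neq C,C'$. Then
$$0\leq\Gamma\cdot C=\frac{ab\deg\Gamma}d-j\Delta(C),\qquad
0\leq\Gamma\cdot C'=\frac{a(d-b)\deg\Gamma}d+j\Delta(C).$$
Thus $\deg\Gamma\geq(d-a)(d-b)$ if $j>0$, and $\deg\Gamma\geq b(d-a)$ if $j<0$. Both numbers are at least $ab$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Theorem \ref{thm:phi} and \eqref{eq:linear}. In part (2), the number $t$ of Proposition \ref{prop:wall} satisfies $t\leq s$, because $t(d-t)$ is strictly increasing on $[0,d/2]$. Hence $\ell(D)\leq sd/2$. Part (3) is Lemma \ref{lem:ci} with $(a,b)=(s,d/2)$.
\end{proof}

\section{Generators of N\'eron--Severi groups}

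In this section, we prove Theorem \ref{thm:gen} and give a criterion for a sublattice of finite index to be the whole N\'eron--Severi group.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Consider the Euclidean space $V=(\NS(X)/\Z h)\otimes\R$ with the quadratic form $\Delta$. After discarding some $D_i$, we may assume that $D_1,\dots,D_r$ is a basis of $V$. Let $D_1^*,\dots,D_r^*$ be its Gram--Schmidt orthogonalization, so that $\Delta(D_i^*)\leq\Delta(D_i)$.

Let $D\in\NS(X)$. Subtracting integer multiples of $D_r,D_{r-1},\dots,D_1$ in this order, we obtain a class $D'$ whose image in $V$ is $\sum_ia_iD_i^*$ with all $|a_i|\leq1/2$. Then $\Delta(D')\leq\frac14\sum_i\Delta(D_i)$. By Theorem \ref{thm:main}(1), $\ell(D')\leq\frac2d\sum_i\Delta(D_i)$. This proves the first statement.

If the lines span $\NS(X)\otimes\Q$, we can take for the $D_i$ a set of $\rho(X)-1$ lines. A line has norm $(d-1)^2/d<d$. Hence $\Delta(D')<d\rho(X)/4$ and $\ell(D')<2\rho(X)$. If $\rho(X)\leq d^2/4$, then $\Delta(D')<d^3/16$, so $\ell(D')<d^2/4$ by Theorem \ref{thm:phi}. The first inequality of \eqref{eq:linear} then gives $\ell(D')<\rho(X)$.
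\end{proof}

\begin{proposition}\label{prop:criterion}
Let $e\geq0$ be an integer, and let $M\subseteq\NS(X)$ be a sublattice containing $h$ and the classes of all irreducible curves of degree at most $e$. Then every $D\in\NS(X)\setminus M$ satisfies
$$\Delta(D)\geq\varphi_d(e+1).$$
If $d$ divides $D\cdot h$, then also $\Delta(D)\geq\varphi_d(\min\{2e+2,d\})$.

Consequently, if $M$ has rank $\rho(X)$ and each overlattice of $M$ of prime index contains a vector outside $M$ violating one of these inequalities, then $M=\NS(X)$.
\end{proposition}

\begin{proof}
Write $D\equiv C_1-C_2$ with degrees $e_1+e_2=\ell(D)$. Since $D\notin M$, some component of $C_1+C_2$ has degree at least $e+1$. So $\ell(D)\geq e+1$. If $d$ divides $D\cdot h$, then $e_1\equiv e_2\bmod d$. In this case either $e_1=e_2\geq e+1$, or $\ell(D)\geq d$. The inequalities now follow from Theorem \ref{thm:phi}. For the last statement, note that if $M\neq\NS(X)$ has finite index, then $\NS(X)$ contains an overlattice of $M$ of prime index.
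\end{proof}

\begin{remark}
For $d\geq5$ we have $\varphi_d(4)>2(d-2)$. So a nonzero class with $D\cdot h=0$ and $D^2\geq-2(d-2)$ has length at most $3$. Comparing degrees shows that $D=L_1-L_2$ for two distinct lines, and $D^2=-2(d-2)-2L_1\cdot L_2$ shows that they are skew. This recovers the results of \cite{FT21} and \cite{YZ26} quoted in the introduction for $d\geq5$. The case $e=1$ of Proposition \ref{prop:criterion} corresponds to the criterion \cite[Corollary 2.5]{YZ26}. For $d=4$, elliptic quartic curves give exceptions \cite[Remark 2.4]{YZ26}. Their norm is $4=d^3/16$, exactly the end of the range of Theorem \ref{thm:main}(2).
\end{remark}

\section{Further applications}

In this section, we use Theorem \ref{thm:phi} to study which numerical invariants a divisor class can have, and we prove Theorem \ref{thm:quintic}.

\subsection{Plane curves and gaps}

\begin{corollary}\label{cor:plane}
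Let $D\in\NS(X)$ have degree $e=D\cdot h$ with $1\leq e\leq d/2$. Then $D^2\leq e(e+1-d)$, with equality if and only if $D$ is the class of a plane curve. In particular, every class with $D\cdot h=1$ and $D^2=2-d$ is the class of a line.
\end{corollary}

\begin{proof}
Suppose that $D^2\geq e(e+1-d)$, that is, $\Delta(D)\leq\varphi_d(e)$. Then $\ell(D)\leq e$ by Theorem \ref{thm:phi}. Write $D=kh+C_1-C_2$ with $\deg C_1+\deg C_2\leq e$. Comparing degrees, we find that either $D=C_1$, or $e=d/2$ and $D=h-C_2$. In the second case $D^2=C_2^2$. In both cases \eqref{eq:plane} shows that equality holds and that the curve lies in a plane. In the second case $D$ is the class of the residual curve in that plane. The converse is part of \eqref{eq:plane}.
\end{proof}

\begin{corollary}\label{cor:gaps}
Let $D\in\NS(X)$ satisfy $D\cdot h=0$ and $0<-D^2<d(d-1)/4$. Then there is an integer $1\leq m<d/4$ such that
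$$2m(d-1-m)\leq-D^2\leq2m(d-2+m).$$
\end{corollary}

\begin{proof}
By Theorem \ref{thm:phi}, $\ell(D)<d/2$. Hence $D=C_1-C_2$, where $C_1,C_2$ have the same degree $e<d/4$ and no common component. Write $D=\sum_ia_i\Gamma_i$ with distinct irreducible curves $\Gamma_i$ of degree $e_i$, and put $2m=\sum_ia_i^2e_i$. Since $\sum_ia_ie_i=0$ and $\sum_i|a_i|e_i=2e$, the number $m$ is an integer and $m\geq e\geq1$. By \eqref{eq:plane} and adjunction,
$$e_i(d-1-e_i)\leq-\Gamma_i^2\leq(d-2)e_i.$$
For $i\neq j$ we have $0\leq\Gamma_i\cdot\Gamma_j\leq e_ie_j$, because a general cone over $\Gamma_i$ has degree $e_i$ and does not contain $\Gamma_j$. Expanding $D^2$, we obtain
$$2m(d-1)-2e^2\leq-D^2\leq2m(d-2)+2e^2.$$
As $e\leq m$, this gives the stated inequalities. Finally, $2e^2\leq md/2$ gives $-D^2\geq m(d-1)$, so $m<d/4$.
\end{proof}

There is an even integer strictly between the $m$-th and the $(m+1)$-st of these intervals as long as $m(2m+1)<d-3$. For large $d$, this gives about $\sqrt{d/2}$ ranges of values of $D^2$ for which no class orthogonal to $h$ is algebraic on any smooth surface of degree $d$.

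\subsection{Lattices of rank two on quintic surfaces}

\begin{proof}[Proof of Theorem \ref{thm:quintic}]
Let $d=5$. The class $h$ is primitive since $h^2=5$. So a rank two sublattice containing $h$ has a basis $h,D$, and its discriminant is
$$n(D)=(D\cdot h)^2-5D^2=5\Delta(D).$$
As $K_X=h$, we have $D^2\equiv D\cdot h\bmod2$. Hence $n(D)$ is even and is a square modulo $5$, that is, $n(D)\equiv0,4,6\bmod10$.

Suppose that $0<n(D)\leq26$. Since $\varphi_5(3)=57/10>26/5$, Theorem \ref{thm:phi} gives $\ell(D)\leq2$. Up to sign and modulo $h$, the class $D$ is then a line, a difference of two distinct lines, or an effective divisor $C$ of degree $2$. In the first case $n(D)=16$, and in the second $n(D)\geq30$. In the third case $n(D)=4-5C^2$, where $C^2$ is even and at most $-4$ by \eqref{eq:plane}. Thus $n(D)\in\{16,24\}$. This proves that the conditions are necessary.

We show that all remaining values occur on the smooth quintic surface
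$$X=V\bigl(f(x_1,x_2)-f(x_3,x_4)\bigr),\qquad f(x_1,x_2)=x_1^4x_2+x_1x_2^4,$$
which was studied in \cite{Ram02}. The form $f$ is invariant under the group $G\cong S_3$ generated by the interchange of the variables and ${\rm diag}(\omega,\omega^{-1})$, where $\omega$ is a primitive cube root of unity. For $g\in G$ and $\zeta^5=1$, the graph of $\zeta g$ is a line on $X$. The graphs of $\zeta g$ and $\zeta'g'$ meet if and only if $\zeta/\zeta'$ is an eigenvalue of $g^{-1}g'$. For distinct lines, this means that $\zeta=\zeta'$ and that $g^{-1}g'$ has order $2$.

So we can choose lines $A_i,A_i',B_i,B_i'$ on $X$, for $1\leq i\leq5$, such that each of $A_i,A_i'$ meets each of $B_i,B_i'$ and all other pairs are skew. Each line has self-intersection $-3$. This gives the following values.
$$\begin{array}{c|l||c|l||c|l}
n(D_0)&D_0&n(D_0)&D_0&n(D_0)&D_0\\ \hline
16&A_1&34&A_1+A_1'&44&A_1+B_1+A_2\\
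24&A_1+B_1&36&A_1+A_1'+B_1+B_1'&50&A_1+B_1-A_2-A_2'\\
30&A_1-A_2&40&A_1-B_1&56&A_1+B_1+A_2+B_2
\end{array}$$
Every integer $n$ allowed by the theorem is of the form $n(D_0)+30m$ with $D_0$ in the table and $m\geq0$. Write $m=a_1^2+a_2^2+a_3^2+a_4^2$ by Lagrange's theorem, and put
$$D=D_0+a_1(A_3-A_3')+a_2(B_3-B_3')+a_3(A_4-A_4')+a_4(B_4-B_4').$$
The four differences have square $-6$ and are orthogonal to each other, to $h$ and to $D_0$. Hence $n(D)=n$.

It remains to check that $\Z h+\Z D$ is primitive. Otherwise $D=jD'+kh$ with $D'\in\NS(X)$ and integers $j\geq2$ and $k$. Then $D\cdot L\equiv k\bmod j$ for every line $L\subset X$. Since $D\cdot A_5=0$, it follows that $j$ divides $D\cdot A_1$, $D\cdot A_1'$ and $D\cdot B_1$. These three numbers depend only on $D_0$, and for each entry of the table their greatest common divisor is $1$. This is a contradiction.
\end{proof}

\end{document}
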